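\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Dx{\Delta_x}
\def\Nx{\nabla_x}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\E{\mathcal E}
\def\M{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Global boundedness for the Cahn-Hilliard equation]{Global boundedness in uniformly local spaces for the Cahn-Hilliard equation in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain bounds, uniform in time, for infinite-energy solutions of the Cahn-Hilliard equation in the whole space. The potential may be regular, with no growth restriction, or singular (for instance, logarithmic), provided that it is uniformly convex near the ends of its domain. For large times the bound depends on the initial data only through their mean values over large cubes. For polynomial nonlinearities in dimensions $d\le3$, this gives $\|u(t)\|_{L^\infty}\le C(1+\|u_0\|_{L^\infty})$ for all $t\ge0$. The proof rests on a maximum principle for large-scale averages of the solution.
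\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}
This paper concerns the Cahn-Hilliard (CH) equation
\begin{equation}\label{CH}
\Dt u=\Dx\mu,\quad \mu:=-\Dx u+f(u)+g(x),\quad u\big|_{t=0}=u_0,
\end{equation}
where $x\in\R^d$ and the data need not decay at infinity.

In a bounded domain, the free energy is a Lyapunov function and the theory is well developed for both regular and singular potentials, see \cite{CMZ,KNP} and references therein. The resulting bounds deteriorate as the domain grows. In a cylinder with Dirichlet boundary conditions, the Poincar\'e inequality still provides damping, and dissipative estimates for infinite-energy solutions were obtained in \cite{EKZ}. For finite-energy solutions in $\R^d$, we refer to \cite{CR}.

For non-decaying data in the whole space, there is no finite Lyapunov function, no uniform damping of long waves and no maximum principle. Caffarelli and Muler \cite{CM} proved a global $L^\infty$-bound for $f$ linear outside a compact set. Pennant and Zelik \cite[Theorem 3.1]{PZ} constructed global solutions in $\R^3$ for a class of nonlinearities containing $f(u)=u^3-u$, with uniformly local energy of size $O(t^4)$. They also treated singular nonlinearities like $u(1-u^2)^{-l}$, $l>1$, with a higher power of $t$, and proved dissipativity when the Oono term $-\lambda u$ is added to the equation, see also the discussion in \cite{SZ}. As far as we know, global boundedness for the cubic nonlinearity and global existence for the logarithmic one have remained open.

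Here we settle both questions. Our main result, Theorem \ref{Th.main}, holds in every dimension, for every $f$ which tends to $\pm\infty$ and satisfies $\liminf f'>0$ at the ends of its domain. It gives a global solution whose uniformly local energy is {\it bounded in time}. Moreover, the energy eventually falls below a constant determined by the large-scale means of $u_0$. Since these means are conserved, this dependence cannot be removed. If $f$ is a polynomial of odd degree with positive leading coefficient, $g=0$ and $d\le3$, we deduce in Theorem \ref{Th.pol} that
\begin{equation}\label{sharp}
\sup_{t\ge0}\|u(t)\|_{L^\infty}\le C(1+\|u_0\|_{L^\infty}),\qquad
\limsup_{t\to\infty}\|u(t)\|_{L^\infty}\le C(1+\M(u_0)),
\end{equation}
where $C=C(f,d)$ and
$$
\M(u_0):=\limsup_{R\to\infty}\sup_{x\in\R^d}\Big|R^{-d}\int_{x+[0,R]^d}u_0\Big|.
$$
The assumptions of \cite[Theorem 3.1]{PZ} also admit nonlinearities such as $u+2\sin u$, for which the condition $\liminf f'>0$ fails. For these we do not prove boundedness, but Theorem \ref{Th.ex} lowers the rate $t^4$ to $t^{3/2}$.

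The idea is that a maximum principle does hold for sufficiently wide averages of $u$: they never touch the averages of a sufficiently high equilibrium. If they did, a rescaling around the first touching point would produce a solution of a {\it second order} equation violating the strong maximum principle. Several tools are borrowed. The weighted energy estimates follow \cite{EKZ,PZ}, and weights of time-dependent width come from \cite[Section 5]{PZ}. The control of the mean of $\mu$ adapts an argument of \cite{KNP}. The compactness argument and the choice of scale are in the spirit of \cite{AvL,Si}. The limit equation is treated by the convexity argument of \cite{AL} and De Giorgi's iteration, see \cite{LSU}.

The plan of the paper is the following. Section \ref{s2} introduces the assumptions, the weights and a family of comparison functions.

In Section \ref{s3}, we show that the energy is controlled as long as the averages of $u$ are, and deduce global existence. Section \ref{s4} deals with the limit equation.

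The maximum principle for averages and the main theorem are proved in Section \ref{s5}. Pointwise bounds are derived in Section \ref{s6}.

\section{Preliminaries: weights, periodic solutions and equilibria}\label{s2}
The regular case $I=\R$ and the singular case $I=(-1,1)$ are treated together. We always assume that $f=f_0+\psi$, where
\begin{equation}\label{f}
\begin{cases}
1.\ \ f_0\in C^1(I),\ \ f_0(0)=0,\ \ f_0'\ge\kappa>0,\ \ f_0(I)=\R,\\
2.\ \ \psi\in C^1(\R),\ \ |\psi|+|\psi'|\le C.
\end{cases}
\end{equation}
For the uniform bounds we assume, in addition, that
\begin{equation}\label{D}
\psi'=0\ \text{ outside a compact subinterval of } I.
\end{equation}
If $f\in C^1(I)$ tends to $\pm\infty$ and $\liminf f'>0$ at the ends of $I$, then \eqref{f} and \eqref{D} hold with $f_0'=\max\{f',\kappa\}$ and small $\kappa$. This covers the polynomials mentioned above, as well as $f(u)=\log\frac{1+u}{1-u}-\alpha u$.

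Let $B^R_x$ be the ball of radius $R$ centered at $x$, and let $\|h\|_{L^p_b}:=\sup_x\|h\|_{L^p(B^1_x)}$. The spaces $W^{l,p}_b$ are defined accordingly. We fix a finite $q>\max\{d,2\}$ and assume that
\begin{equation}\label{g}
g\in L^q_b(\R^d)\ \text{ if } I=\R,\qquad g\in L^\infty(\R^d)\ \text{ if } I=(-1,1).
\end{equation}
The corresponding norm is denoted by $\|g\|$. Let $F_0(s):=\int_0^sf_0$, with $F_0=+\infty$ outside $\bar I$, and put
$$
\E(u):=|\Nx u|^2+F_0(u),\qquad \|u\|_{\Phi_b}:=\|\E(u)\|_{L^1_b}.
$$
The phase space $\Phi_b$ consists of all $u\in W^{1,2}_{loc}$ with $\|u\|_{\Phi_b}<\infty$. Since $F_0(s)\ge\kappa s^2/2$ and $\psi$ is bounded, it is the same space as in \cite{PZ}. The initial data are assumed to satisfy
\begin{equation}\label{u0}
u_0\in\Phi_b,\qquad R_0^{-d}\int_{x+[0,R_0]^d}u_0\in J_0\ \text{ for all } x\in\R^d,
\end{equation}
for some $R_0\ge1$ and some compact interval $J_0\subset I$. In the regular case, every $u_0\in\Phi_b$ has this property. In the singular case it is necessary for solvability, see Remark \ref{Rem.mean}.

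\begin{definition}
A global solution of \eqref{CH} is a function $u\in C([0,\infty),L^2_{loc})$ such that $u\in I$ almost everywhere, \eqref{CH} holds in the sense of distributions, and
$$
N_u(t):=\|u(t)\|_{\Phi_b}+\sup_{x}\int_t^{t+1}\!\!\int_{B^1_x}\big(\mu^2+|\Nx\mu|^2+|D_x^2u|^2+|f(u)|^2\big)
$$
is bounded on bounded time intervals.
\end{definition}

Constants $C,c>0$ may depend on $d$, $q$, $f$ and an upper bound for $\|g\|$. In the regular case, $f$ will enter only through the constants in \eqref{f}, the interval in \eqref{D}, and upper bounds for $f_0'$ on bounded intervals.

We use the weights
$$
\phi_r(x):=\prod_{i=1}^d\frac{e^{-|x_i|/r}}{2r},\qquad
\varphi_r(x):=(\phi_r*\phi_r)(x)=\prod_{i=1}^d\frac{(1+|x_i|/r)e^{-|x_i|/r}}{4r}
$$
and the averages $\av h_r:=\phi_r*h$, $[h]_r:=\varphi_r*h$. Relations between averages are understood to hold at every point of $\R^d$, unless a point is specified.

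\begin{proposition}\label{Prop.w} The weights have the following properties.

{\rm 1.} $|\Nx\phi_r|\le\sqrt d\,r^{-1}\phi_r$, \ $r|\Nx\varphi_r|+r^2|D^2_x\varphi_r|\le C\varphi_r$, \ $\partial_r\varphi_r\ge-2dr^{-1}\varphi_r$.

{\rm 2.} If $\av h_r$ takes its values in an interval, then so do $\av h_R$ and $[h]_R$ for all $R\ge r$.

{\rm 3.} $\av{h^2}_r-\av h_r^2\le4r^2\av{|\Nx h|^2}_r$.

{\rm 4.} If $h\ge0$ and $r\le R$, then $\av h_r\le(2R/r)^d[h]_R$ and $[h]_r\le(R/r)^{2d}[h]_R$. If $r\le R/2$, then also $c[h]_R\le[\av h_r]_R\le C[h]_R$.
\end{proposition}
\begin{proof}
Assertions 1 and 4 follow from the explicit formulas and the inequality $\varphi_R(x+z)\le e^{\sum|z_i|/R}\varphi_R(x)$. For $\theta=r^2/R^2$, we have
$$
\frac1{1+R^2\xi^2}=\frac1{1+r^2\xi^2}\Big(\theta+\frac{1-\theta}{1+R^2\xi^2}\Big).
$$
Hence, by the Fourier transform, $\phi_R$ is the convolution of $\phi_r$ with a probability measure, which gives 2. For $d=1$, integration by parts gives $\int\phi_r|h-h(0)|^2\le2r\int\phi_r|h-h(0)||h'|$, which implies 3. The general case follows since the variance is subadditive for product measures.
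\end{proof}

All estimates will be derived for {\it periodic} $u_0$ and $g$, with constants independent of the period. We use the following classical facts about \eqref{CH} on a torus. If $u_0$ has finite energy and its mean belongs to $I$, then there is a unique global solution, and
$$
u\in C([0,T],H^1)\cap L^2(0,T;H^2),\quad f(u)\in L^2(0,T;L^2),\quad\mu\in L^2(0,T;H^1).
$$
On intervals $[\tau,T]$ with $\tau>0$, one also has $\Dt u\in L^2(H^1)$, $\mu\in L^\infty(H^1)$ and $u\in L^\infty(H^2)$. See \cite{CMZ,KNP}; the proofs, by monotonicity in $H^{-1}$, depend neither on the dimension nor on the growth of $f_0$.

\begin{lemma}\label{Lem.U}
For periodic $g$ and every $k\in\R$, the equation
$$
-\Dx U_k+f_0(U_k)+g=k
$$
has a unique periodic solution. For $k$ in a bounded set, $U_k$ takes values in a fixed compact subset of $I$ and is bounded in $W^{2,q}_b\subset W^{1,\infty}$. As $k\to\pm\infty$, $U_k$ tends uniformly to the corresponding end of $I$. Finally,
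\begin{equation}\label{Ulip}
c(k-k')\le U_k-U_{k'}\le\kappa^{-1}(k-k'),\qquad k'\le k,
\end{equation}
where $c>0$ is uniform for bounded $k,k'$. All of this is uniform for bounded $\|g\|$.
\end{lemma}
\begin{proof}
In the singular case, $f_0^{-1}(k\pm\|g\|)$ are a super- and a subsolution. In the regular case, let $G:=(1-\Dx)^{-1}g$ and $\gamma:=\|G\|_{L^\infty}\le C\|g\|$. Then the same role is played by $f_0^{-1}(k\pm\gamma)\pm\gamma-G$. This gives the existence and the pointwise assertions. Uniqueness follows from monotonicity, and the $W^{2,q}_b$-bound from elliptic regularity. The difference $W=U_k-U_{k'}$ solves $-\Dx W+aW=k-k'$ with $\kappa\le a\le C_{k,k'}$, so \eqref{Ulip} follows from the maximum principle.
\end{proof}

We call a level $k$ {\it good} if
$$
|\psi(s)|\le\tfrac12|f_0(s)-f_0(U_k(x))|\quad\text{for all } s\in I,\ x\in\R^d.
$$
Then $\psi(U_k)=0$, so $U_k$ is an equilibrium of \eqref{CH} with $\mu=k$. We put $\vartheta_k=0$ if $k$ is good and $\vartheta_k=1$ otherwise.

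Adding a constant to $\psi$ changes neither $u$ nor $U_k$. Under assumption \eqref{D}, we may therefore arrange that $\psi(s)=0$ for $s\ge s_*$, where $s_*\in I$. Then {\it all sufficiently large levels are good}, since it is enough to have $f_0(U_k)\ge f_0(s_*)+2\sup|\psi|$.

\section{The weighted energy estimate and global existence}\label{s3}
Assumption \eqref{D} is not used in this section. Its main result is as follows.

\begin{theorem}\label{Th.ex}
Let \eqref{f}, \eqref{g} and \eqref{u0} hold. Then \eqref{CH} has a global solution such that
\begin{equation}\label{growth}
\|u(t)\|_{\Phi_b}+\sup_x\int_0^t\!\!\int_{B^1_x}|\Nx\mu|^2\le C_0(1+t)^{d/2},
\end{equation}
where $C_0$ depends on $J_0$, $R_0$ and $\|u_0\|_{\Phi_b}$, but not on $t$.
\end{theorem}

We need three lemmas about a periodic solution $u$. For a level $k$, we set
$$
y=y_k:=u-U_k,\qquad m:=\mu-k,\qquad w:=f_0(u)-f_0(U_k).
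$$
Then $\Dt y=\Dx m$ and
\begin{equation}\label{rel}
m=-\Dx y+w+\psi(u),\qquad wy\ge\kappa y^2,\qquad|\psi(u)|\le\tfrac12|w|+C\vartheta_k.
\end{equation}
The relative energy density is
$$
e_k:=\tfrac12|\Nx y|^2+\int_{U_k}^u(f(s)-f_0(U_k))\,ds+C_1\vartheta_k.
$$
The quantity $P:=\int_{U_k}^u(f_0(s)-f_0(U_k))\,ds$ lies between $\kappa y^2/2$ and $wy$, and $|\int_{U_k}^u\psi|\le\frac12P+C\vartheta_k|y|$. Thus, for a suitable $C_1$,
\begin{equation}\label{eeq}
\begin{gathered}
c(|\Nx y|^2+y^2)\le e_k\le C(|\Nx y|^2+wy+\vartheta_k),\\
c(1+\E(u))\le1+e_k\le C(1+\E(u)).
\end{gathered}
\end{equation}
Here and in the next lemma, the constants are uniform for bounded $k$. Let $r_*:=1+2\sqrt{d/\kappa}$.

\begin{lemma}\label{Lem.en} For every $r\ge r_*$ and almost all $t$,
\begin{gather}
\av{|\Nx y|^2+wy}_r\le4\av{my}_r+C\vartheta_k,\label{coer}\\
[|D^2_xy|^2+w^2+e_k]_r\le C([m^2]_r+\vartheta_k),\label{ell}\\
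\frac d{dt}[e_k]_r+\frac12[|\Nx\mu|^2]_r\le Cr^{-2}([m^2]_r+\vartheta_k).\label{en}
\end{gather}
\end{lemma}
\begin{proof}
Multiplying the equation in \eqref{rel} by $y$ and a shift of $\phi_r$, we get
$$
\av{my}_r\ge\big\langle|\Nx y|^2-\sqrt d\,r^{-1}|y||\Nx y|+\tfrac12wy-C\vartheta_k|y|\big\rangle_r.
$$
Since $r^2\ge4d/\kappa$, Young's inequality gives \eqref{coer}. Averaging once more, we obtain \eqref{coer} for $[\,\cdot\,]_r$, and hence the bound for $[e_k]_r$ in \eqref{ell}.

To estimate $w$, let $\pi$ be the projection onto a compact subinterval of $I$ containing a fixed neighborhood of the range of $U_k$. The function $\beta(s):=f_0(s)-f_0(\pi s)$ is non-decreasing, and
$$
|w-\beta(u)|+|\psi(u)|\le C(|y|+\vartheta_k).
$$
Let $\varphi$ be a shift of $\varphi_r$. We multiply \eqref{rel} by $\varphi\beta(u)$ and use the inequality $-\int\varphi\beta(u)\Dx u\ge-\int|\Nx\varphi||\Nx u||\beta(u)|$, which is justified by truncating $\beta$. This gives
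$$
[\beta(u)^2]_r\le C\big[(|m|+|y|+\vartheta_k+|\Nx u|+|\Dx U_k|)\,|\beta(u)|\big]_r.
$$
Where $\beta(u)\ne0$ we have $|y|\ge c$, and so
$$
|\Nx u|+|\Dx U_k|\le|\Nx y|+C(1+|\Dx U_k|)|y|.
$$
H\"older's inequality and the embedding $H^1\subset L^{2q/(q-2)}$ on unit cubes give $[|\Dx U_k|^2y^2]_r\le C[|\Nx y|^2+y^2]_r$. This proves \eqref{ell} for $w$ and therefore, by \eqref{rel}, for $\Dx y$. Two integrations by parts give $[|D_x^2y|^2]_r\le C[|\Dx y|^2+|\Nx y|^2]_r$, which completes the proof of \eqref{ell}.

Finally, the variational derivative of $\int\varphi e_k$ is $\varphi m-\Nx\varphi\cdot\Nx y\in L^2(H^1)$, and $\Dt u=\Dx m\in L^2(H^{-1})$. The functional is convex apart from the term with $\psi$, to which the usual chain rule applies. So the chain rule for convex functionals \cite[Lemme 3.3]{Br}, used in $H^{-1}$, shows that $[e_k]_r$ is absolutely continuous in time and
$$
\frac d{dt}[e_k]_r+[|\Nx m|^2]_r=\int\Nx m\cdot\big(\Nx(\Nx\varphi\cdot\Nx y)-m\Nx\varphi\big).
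$$
The right-hand side is at most $Cr^{-1}[|\Nx m|(|m|+|\Nx y|+|D^2_xy|)]_r$, so \eqref{en} follows from \eqref{ell}.
\end{proof}

The next lemma takes the place of the Poincar\'e inequality for $\mu$ which is available in cylinders.

\begin{lemma}\label{Lem.mu}
Let $J\subset I$ be a compact interval, $r\ge r_*$, $\bar\mu:=\av\mu_r$ and $\omega:=2r\av{|\Nx\mu|^2}_r^{1/2}$. For almost all $t$, the following holds at every point where $\av u_r\in J$.

{\rm 1.} $\av{\E(u)}_r\le C_J(1+\omega^2)$.

{\rm 2.} If $\av{\E(u)}_r\le A$, then $|\bar\mu|\le C_J\omega+C_{J,A}$, where $C_J$ is independent of $A$.

{\rm 3.} If, in addition, all levels in $[k-1,k+1]$ are good, then
$$
(\bar\mu-k)_\pm\le C_{J,A,k}\big(\omega+(\av{y_k}_r)_\pm\big).
$$
\end{lemma}
\begin{proof}
We omit the index $r$. By Proposition \ref{Prop.w}, $\av{my}\le(\bar\mu-k)\av y+\omega\av{y^2}^{1/2}$. Hence \eqref{coer} gives, for every level $k$,
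\begin{equation}\label{mon}
(\bar\mu-k)\av{y_k}\ge\tfrac18\av{|\Nx y_k|^2+wy_k}-C(\omega^2+\vartheta_k).
\end{equation}

1. Fix $k'<k''$ with $U_{k'}\le\min J$ and $U_{k''}\ge\max J$. Take $k=k'$ if $\bar\mu\le k'$ and $k=k''$ otherwise. In both cases the left-hand side of \eqref{mon} is at most $C_J$, and it remains to use \eqref{eeq}.

2. Let $\chi:=\max\{-2,\min\{2,u-s_0\}\}$, where $s_0\in I$ is chosen so that $\av\chi\le-c_0$ with $c_0>0$ depending only on $J$. In the singular case we take $s_0=(1+\max J)/2$ and note that $\chi=u-s_0$. In the regular case, Chebyshev's inequality gives $\av\chi\le-1$ for large $s_0=s_0(A)$. Since $f_0(u)\chi\ge f_0(s_0)\chi$ and $\Nx u\cdot\Nx\chi\ge0$, integration by parts yields $\av{\mu\chi}\ge-C_{J,A}$. On the other hand, $\av{\mu\chi}\le\bar\mu\av\chi+2\omega$. Thus $c_0\bar\mu\le2\omega+C_{J,A}$. The lower bound is symmetric.

3. Let $\lambda>\omega+2c^{-1}\av{y_k}_+$, with $c$ from \eqref{Ulip}. If $\lambda\le1$, then $\av{y_{k+\lambda}}\le-c\lambda/2$, and \eqref{mon} at the good level $k+\lambda$ gives
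$$
\bar\mu-k\le\lambda+C\omega^2/\lambda\le C\lambda.
$$
If $\lambda>1$, the bound $\bar\mu-k\le C\lambda$ follows from assertion 2. Taking the infimum over $\lambda$, we obtain the estimate for the positive part. For the negative part, we use the levels $k-\lambda$.
\end{proof}

\begin{lemma}\label{Lem.cond}
For every compact interval $J\subset I$ and $E>0$, there are positive constants $\eb_J,c_J,C_J$ and $K=K(J,E)\ge2$ with the following property. Let $r(t)\ge r_*$ be a non-increasing Lipschitz function with $|(r^2)'|\le\eb_J$, and let
$$
\av{\E(u_0)}_{r(0)}\le E,\qquad\av{u(t)}_{r(t)}\in J\ \text{ for } t\in[0,T].
$$
Then, with $L=L(t):=Kr(t)$, we have on $[0,T]$
\begin{gather}
\frac d{dt}[e_0]_L+\frac18[|\Nx\mu|^2]_L+c_Jr^{-2}[e_0]_L\le2r^{-2},\label{dif}\\
\av{\E(u(t))}_L\le C_J\Big(1+E\exp\Big(-c_J\int_0^tr(s)^{-2}ds\Big)\Big).\label{dis}
\end{gather}
Moreover, $N_u(t)\le C_{J,E}\,r(t)^{d+2}$ for $t\le T-1$.
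\end{lemma}
\begin{proof}
Assertion 1 of Lemma \ref{Lem.mu} and Proposition \ref{Prop.w} give, for any $K\ge2$,
\begin{equation}\label{eD}
[e_0]_L\le C'_J(1+r^2[|\Nx\mu|^2]_L).
\end{equation}
Put $c_J:=1/(16C_J')$ and $\eb_J:=c_J/d$. At $t=0$, we have $[e_0]_L\le C(1+E)$. Let $E_1:=C(1+E)+2/c_J$. By continuity, it is enough to work on an interval $[0,T']$ where $[e_0]_L\le2E_1$ and to improve this bound to $E_1$.

Let $2\le K_1\le K$ and $\rho:=L/K_1\ge r$. By Proposition \ref{Prop.w}, $\av u_\rho\in J$ and $\av{\E(u)}_\rho\le A:=CK_1^d(1+E_1)$. We apply assertion 2 of Lemma \ref{Lem.mu} at the scale $\rho$, use $\av{\mu^2}_\rho\le\bar\mu^2+\omega^2$, and average. This gives
\begin{equation}\label{muL}
[\mu^2]_L\le C_JK_1^{-2}L^2[|\Nx\mu|^2]_L+C_{J,A}.
\end{equation}
Since $C_J$ does not depend on $A$, we can fix $K_1=K_1(J)$ so large that the right-hand side of \eqref{en}, for $k=0$ and the scale $L$, is at most $\frac14[|\Nx\mu|^2]_L+C_{J,A}L^{-2}$. We then fix $K\ge K_1$ so that $C_{J,A}L^{-2}\le r^{-2}$.

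Since $e_0\ge0$ and $L'\le0$, the dependence of $L$ on time adds at most $2d|L'|L^{-1}[e_0]_L\le c_Jr^{-2}[e_0]_L$ to the derivative. Thus,
$$
\frac d{dt}[e_0]_L+\frac14[|\Nx\mu|^2]_L\le r^{-2}+c_Jr^{-2}[e_0]_L.
$$
Together with \eqref{eD}, this gives \eqref{dif}. Gronwall's inequality now yields $[e_0]_L\le E_1$ and \eqref{dis}. The bound for $N_u$ follows by integrating \eqref{dif} over $[t,t+1]$ and using \eqref{muL}, \eqref{ell} and the fact that $\varphi_L\ge cL^{-d}$ on the unit ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.ex}]
For $\ell\in R_0\mathbb N$, we restrict $u_0$ and $g$ to $[-\ell,\ell]^d$ and extend them by even reflections. This gives periodic data $u_0^\ell,g^\ell$ whose norms exceed the original ones by at most a constant factor. The means of $u_0^\ell$ over the cells of the lattice $R_0\mathbb Z^d$ belong to $J_0$, and the relative oscillation of $\phi_r$ on a cell is $O(R_0/r)$. Fix a compact interval $J_1\subset I$ containing $J_0$ in its interior. Then there are $r_0\ge r_*$ and $E$, independent of $\ell$, such that
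\begin{equation}\label{data}
\av{u^\ell_0}_{r_0}\in J_1,\qquad\av{\E(u^\ell_0)}_{r_0}\le E.
\end{equation}

Let $u^\ell$ be the periodic solution, let $J\subset I$ be a compact interval containing $J_1$ in its interior, and let $r\ge r_0$ be constant. As long as $t\le r^2$ and $\av{u^\ell}_r$ stays in $J$, inequality \eqref{dif} gives $\int_0^t[|\Nx\mu^\ell|^2]_{Kr}\le C_{J,E}$, and therefore
$$
|\av{u^\ell(t)-u^\ell_0}_r|\le Cr^{-1}\int_0^t\av{|\Nx\mu^\ell|}_r\le C_{J,E}\sqrt t/r.
$$
Hence $\av{u^\ell}_r\in J$ on $[0,T+1]$ if $r=\Lambda\sqrt{T+1}$, with a large $\Lambda$ independent of $T$ and $\ell$. Lemma \ref{Lem.cond} now gives \eqref{growth} for $u^\ell$, and a bound for $N_{u^\ell}$ on $[0,T]$, uniformly in $\ell$.

By the Aubin-Lions lemma, a subsequence of $u^\ell$ converges to some $u$ in $C([0,T],L^2_{loc})$ for every $T$, and almost everywhere. Since $f(u^\ell)$ is bounded in $L^2_{loc}$, Fatou's lemma shows that $u\in I$ almost everywhere, and then $f(u^\ell)\rightharpoonup f(u)$. Thus $u$ solves \eqref{CH}, and the estimates pass to the limit by lower semicontinuity.
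\end{proof}

\section{Strong maximum principle for the limit equation}\label{s4}
This section treats the second order problem which will arise from \eqref{CH} on large scales. Informally, it is $\Dt b(x,m)=\Dx m$, but the relation $y=b(x,m)$ is available only above a certain level. Let $Q_L:=(-L^2,0)\times B^L_0$.

\begin{proposition}\label{Prop.smp}
Let $\lambda_*>0$. Let $b(x,s)$, $s\ge-\lambda_*$, be measurable in $x$, non-decreasing and uniformly Lipschitz in $s$, with $b(x,0)=0$ and
$$
b(x,s)-b(x,s')\ge c(s-s')\quad\text{for } -\lambda_*\le s'\le s\le\lambda_*.
$$
Let $y,m,\Nx m\in L^2(Q_L)$ for all $L$, and let $\Dt y=\Dx m$ for $t<0$. Assume that almost everywhere, for all $s>-\lambda_*$,
\begin{equation}\label{graph}
\begin{cases}
y\le b(x,s)&\text{if } m<s,\\
0\le y-b(x,s)\le C(m-s)&\text{if } m>s,
\end{cases}
\end{equation}
and that
\begin{equation}\label{small}
\liminf_{L\to\infty}|Q_L|^{-1}\int_{Q_L}m_+^2=0.
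\end{equation}
Then $m\le0$ and $y\le0$. Moreover, either $m\equiv0$, or $y\le-\delta$ in $Q_\delta$ for some $\delta>0$.
\end{proposition}
\begin{proof}
{\it Step 1. Truncated energy inequality.} For $|\lambda|<\lambda_*$, put
$$
v_\lambda:=(m-\lambda)_+,\qquad H_\lambda:=\int_\lambda^\infty(y-b(x,s))_+\,ds=\int_\lambda^{\lambda+v_\lambda}(y-b(x,s))\,ds.
$$
The last equality follows from \eqref{graph}, and so do the bounds
\begin{equation}\label{H}
H_\lambda\le Cv_\lambda^2,\qquad H_\lambda\ge c(\lambda'-\lambda)^2\ \text{ on }\{m>\lambda'\},\quad\lambda<\lambda'\le\lambda_*.
\end{equation}
Using the first expression for $H_\lambda$ at time $t-h$ and the second at time $t$, we find
$$
H_\lambda(t)-H_\lambda(t-h)\le v_\lambda(t)\,(y(t)-y(t-h))=v_\lambda(t)\,\Dx\int_{t-h}^tm.
$$
We multiply this by $\zeta^2/h$, where $\zeta(t,x)$ is smooth and compactly supported in $x$, integrate, and let $h\to0$. After Young's inequality we obtain, for almost all $t_1<t_2<0$,
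\begin{equation}\label{cac}
\int\zeta^2H_\lambda\,dx\Big|_{t_1}^{t_2}+\frac12\int_{t_1}^{t_2}\!\!\int\zeta^2|\Nx v_\lambda|^2\le C\int_{t_1}^{t_2}\!\!\int(|\Nx\zeta|^2+|\zeta\Dt\zeta|)v_\lambda^2.
\end{equation}

{\it Step 2. De Giorgi's iteration.} We claim that there is $\nu>0$ such that, for all $L>0$ and $-\lambda_*<\lambda<\lambda+\delta\le\lambda_*$,
\begin{equation}\label{DG}
|Q_L|^{-1}\int_{Q_L}v_\lambda^2\le\nu\delta^2\quad\Longrightarrow\quad m\le\lambda+\delta\ \text{ in } Q_{L/2}.
\end{equation}
By parabolic scaling, we may take $L=1$. Let
$$
\lambda_j:=\lambda+(1-2^{-j})\delta,\qquad L_j:=\tfrac12+2^{-j-1},\qquad Z_j:=\delta^{-2}\int_{Q_{L_j}}v_{\lambda_j}^2.
$$
Let $\zeta_j$ be a standard cut-off, equal to one on $Q_{L_{j+1}}$ and vanishing near the parabolic boundary of $Q_{L_j}$. By \eqref{cac} and \eqref{H},
$$
\int_{Q_1}|\Nx(\zeta_jv_{\lambda_j})|^2\le C4^j\delta^2Z_j,\qquad
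\big|\{m(t)>\lambda_{j+1}\}\cap B_0^{L_{j+1}}\big|\le C16^jZ_j
$$
for almost all $t\in(-L_{j+1}^2,0)$. Fix $p>2$ with $H^1_0(B^1_0)\subset L^p$. H\"older's inequality in $x$ gives $Z_{j+1}\le C64^jZ_j^{2-2/p}$. Since $2-2/p>1$, we have $Z_j\to0$ if $Z_0$ is small enough, which proves \eqref{DG}.

By \eqref{small}, we may apply \eqref{DG} with $\lambda=0$, arbitrarily small $\delta$ and arbitrarily large $L$. Thus $m\le0$, and then $y\le0$ by \eqref{graph}.

{\it Step 3. The alternative.} Let $\delta\to0$ along a sequence. The functions $\delta^{-1}v_{-\delta}$ take values in $[0,1]$ and converge to the characteristic function $\chi$ of the set $\{m=0\}$. By \eqref{cac}, their gradients are bounded in every $L^2(Q_L)$. A characteristic function of class $H^1_{loc}(\R^d)$ is constant, so $\chi=\chi(t)\in\{0,1\}$.

We now divide \eqref{cac}, with $\lambda=-\delta$ and $\zeta=\zeta(x)$, by $\delta^2$, use \eqref{H} with $\lambda'=-\delta/2$, and pass to the limit. For almost all $t_1<t_2$ with $\chi(t_1)=0$, we get
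$$
\chi(t_2)\int\zeta^2\le C(t_2-t_1)\int|\Nx\zeta|^2.
$$
Dilating $\zeta$, we conclude that $\chi(t_2)=0$. Consequently, if $m\not\equiv0$, then $\chi=0$ almost everywhere in some $Q_L$, and so $\delta^{-2}\int_{Q_L}v_{-\delta}^2\to0$. For small $\delta$, \eqref{DG} gives $m\le-\delta/2$ in $Q_{L/2}$. Hence $y\le b(x,-\delta/4)\le-c\delta/4$ there, and the proposition is proved.
\end{proof}

\section{The key estimate and global boundedness}\label{s5}
We can now prove the main result of the paper.

\begin{theorem}\label{Th.main}
Let $d\ge1$ and let \eqref{f}, \eqref{D}, \eqref{g} and \eqref{u0} hold. Then \eqref{CH} has a global solution such that
\begin{equation}\label{main}
N_u(t)\le C_0\ \text{ for all } t\ge0,\qquad N_u(t)\le C_*\ \text{ for all } t\ge T_0.
\end{equation}
The constant $C_*$ depends only on $d$, $q$, $f$, $\|g\|$ and $J_0$. The constants $C_0$ and $T_0$ depend, in addition, on $R_0$ and on an upper bound for $\|u_0\|_{\Phi_b}$.
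\end{theorem}

In view of Lemma \ref{Lem.cond}, we need to control the averages of $u$ for all time. This is done by the following maximum principle.

\begin{proposition}\label{Prop.key}
Let \eqref{f}, \eqref{D} and \eqref{g} hold, let $J_1\subset I$ be a compact interval and let $E>0$. There exist levels $k_\pm=k_\pm(J_1)$ such that the following is true for all sufficiently small $\eb$, $0<\eb\le\eb_0(J_1,E)$. If a periodic solution satisfies
$$
\av{u_0}_{r_0}\in J_1,\qquad\av{\E(u_0)}_{r_0}\le E
$$
for some $r_0\ge1$, then, for all $t\ge0$,
\begin{equation}\label{bar}
\av{U_{k_-}}_{r(t)}<\av{u(t)}_{r(t)}<\av{U_{k_+}}_{r(t)},
\end{equation}
where $r(t)^2:=\max\{\eb^{-2},\,\eb^{-2}r_0^2-\eb t\}$.
\end{proposition}
\begin{proof}
We normalize $\psi$ to vanish near the right end of $I$, and fix $k_+$ so that all levels $k\ge k_+-1$ are good and $U_{k_+-1}\ge\max J_1$. The level $k_-$ is chosen by the symmetric rule. Let $J\subset I$ be a compact interval, depending only on $J_1$, which contains the ranges of $U_{k_\pm}$.

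Suppose that the assertion fails for a sequence $\eb=\eb_n\to0$. The solution, its period, $g$ and $r_0$ may depend on $n$. In the regular case $f$ may also depend on $n$, within the bounds listed in Section \ref{s2}. We mostly omit the index $n$. The constants below may depend on $J_1$ and $E$, but not on $n$.

By Proposition \ref{Prop.w} and \eqref{Ulip}, inequalities \eqref{bar} hold at $t=0$. So there is a first time $t_0>0$ when one of them becomes an equality at some point $x_0$. By the symmetry $u\to-u$, we may assume that it is the upper one for all $n$. With $k=k_+$, $y=u-U_k$ and $m=\mu-k$, we have
\begin{equation}\label{touch}
\av{y(t)}_{r(t)}\le0\ \text{ for } t\le t_0,\qquad\av{y(t_0)}_{r(t_0)}(x_0)=0.
\end{equation}
For $t<0$ we put $y(t):=y(0)$, $m(t):=-1$ and $r(t):=r(0)$. Then $\Dt y=\Dx m$ for all $t<t_0$.

{\it Step 1. A homogeneous energy estimate.} Lemma \ref{Lem.cond} applies on $[0,t_0]$ and gives $\av{\E(u(t))}_{Kr(t)}\le C$. We use assertion 3 of Lemma \ref{Lem.mu} at the scale $Kr(t)$, where the average of $y$ is non-positive by \eqref{touch}. Together with Proposition \ref{Prop.w}, it gives, for almost all $t\in(0,t_0)$ and $L\ge2Kr(t)$,
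\begin{equation}\label{m}
[m^2]_L\le C\big(r(t)^2[|\Nx m|^2]_L+[y^2]_L\big),\qquad[m_+^2]_L\le Cr(t)^2[|\Nx m|^2]_L.
\end{equation}
Recall that $\vartheta_k=0$. By \eqref{en}, \eqref{coer} and \eqref{eeq}, there is a constant $K_2\ge2K$ such that, for fixed $L\ge K_2r(t)$,
\begin{equation}\label{hom}
\begin{gathered}
\frac d{dt}[e_k]_L+\frac14[|\Nx m|^2]_L\le CL^{-2}[y^2]_L,\\
[e_k]_L\le CL[|\Nx m|^2]_L^{1/2}[y^2]_L^{1/2}+C[y^2]_L.
\end{gathered}
\end{equation}
From now on, $L\ge L_0:=2K_2r(t_0)$. For small $\eb$,
\begin{equation}\label{r}
r(t)^2\le r(t_0)^2+4\eb L^2\le L^2/K_2^2,\qquad t_0-4L^2\le t\le t_0,
\end{equation}
so \eqref{m} and \eqref{hom} hold on the part of this interval where $t>0$. Define
$$
X(L):=L^{-2}\int_{t_0-L^2}^{t_0}[y(t)^2]_L(x_0)\,dt.
$$
The energy bound gives $X(L)\le C$. If $t_0\le2L^2$, then \eqref{r} implies
\begin{equation}\label{r0}
r_0=\eb r(0)\le\eb L.
\end{equation}
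In that case $[y(0)]_{2L}\le[U_{k-1}-U_k]_{2L}\le-c$, and the negative times alone give $X(2L)\ge c$.

We claim that, at the point $x_0$,
\begin{equation}\label{Cac}
\sup_{t_0-L^2\le t\le t_0}[y^2]_L+\int_{t_0-L^2}^{t_0}[|\Nx m|^2+L^{-2}m^2]_L\,dt\le CX(2L).
\end{equation}
Let $\eta(t)$ increase linearly from $0$ to $1$ on $[t_0-2L^2,t_0-L^2]$ and equal $1$ afterwards. We multiply the first inequality in \eqref{hom} by $\eta^2$ and estimate $2\eta\eta'[e_k]_L$ by the second. This gives
$$
\frac d{dt}\big(\eta^2[e_k]_L\big)+\frac18\eta^2[|\Nx m|^2]_L\le CL^{-2}[y^2]_L\le CL^{-2}[y^2]_{2L}.
$$
If $t_0>2L^2$, integration and \eqref{m} yield \eqref{Cac}. Otherwise we integrate from $t=0$. The initial term $[e_k(0)]_L$ and the contribution of negative times to \eqref{Cac} are then bounded by $C\le C'X(2L)$, so \eqref{Cac} holds again.

{\it Step 2. The choice of scale.} The function $X$ is bounded, and it is positive for large $L$. Hence $2^{-j}X(2^jL_0)$ attains a positive maximum at some integer $j=j_n\ge0$. Put $R:=2^{j_n}L_0$ and $\sigma:=X(R)^{1/2}$. Then $R\ge\eb^{-1}\to\infty$, $0<\sigma\le C$, and
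\begin{equation}\label{max}
X(2^iR)\le2^i\sigma^2\quad\text{for all integers } i\ge-j_n.
\end{equation}
Fix $\lambda_*>0$ such that $\sigma\lambda_*\le1$ for all $n$, and set $T_n:=t_0/R^2$,
$$
(y_n,m_n)(t,x):=\sigma^{-1}(y,m)(t_0+R^2t,x_0+Rx),
$$
$$
b_n(x,s):=\sigma^{-1}(U_{k+\sigma s}-U_k)(x_0+Rx).
$$
Then $\Dt y_n=\Dx m_n$ and
\begin{equation}\label{norm}
\int_{-1}^0\!\int\varphi_1y_n^2=1.
\end{equation}
For $L=1,2,4,\dots$, estimates \eqref{Cac}, \eqref{max}, \eqref{m} and \eqref{r} give
\begin{gather}
\sup_{-L^2\le t\le0}\int\varphi_Ly_n^2+\int_{-L^2}^0\!\int\varphi_L(|\Nx m_n|^2+L^{-2}m_n^2)\le CL,\label{b1}\\
L^{-2}\int_{-L^2}^0\!\int\varphi_L(m_n)_+^2\le C(L^{-2}+\eb_n)L.\label{b2}
\end{gather}

{\it Step 3. Passage to the limit.} Along a subsequence, $T_n\to T\in[0,\infty]$, and $j_n$ is either constant or tends to infinity. By \eqref{b1} and the Aubin-Lions lemma, we may also assume that, for every $L$,
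$$
y_n\to\tilde y\ \text{ in } C([-L^2,0],H^{-1}(B^L_0)),\qquad m_n\rightharpoonup\tilde m\ \text{ in } L^2(-L^2,0;H^1(B^L_0)).
$$
By \eqref{Ulip} and a diagonal argument, $b_n(\cdot,s)\to b(\cdot,s)$ weakly-star in $L^\infty$ for every $s\ge-\lambda_*$, where $b$ is as in Proposition \ref{Prop.smp}. Clearly $\Dt\tilde y=\Dx\tilde m$, and \eqref{b2} implies \eqref{small} for $\tilde m$. It remains to check \eqref{graph}.

Let $s>-\lambda_*$ and $z_n:=y_n-b_n(\cdot,s)$. The level $k+\sigma s$ is good. We rescale \eqref{rel} at this level and multiply it by $\zeta z_n$, where $0\le\zeta\in C_0^\infty(\R^d)$. For almost all $t\in(-T_n,0)$, this gives
\begin{equation}\label{minty}
\frac\kappa2\int\zeta z_n^2\le\int\zeta(m_n-s)z_n+\frac1{2R^2}\int|\Dx\zeta|z_n^2.
\end{equation}
We integrate over a bounded subinterval of $(-T,0)$. The last term tends to zero. The product passes to the limit, because $m_n$ converges weakly in $L^2(H^1_{loc})$ and $z_n$ strongly in $L^2(H^{-1}_{loc})$. Hence, almost everywhere in $\{t>-T\}$,
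$$
\tfrac\kappa2(\tilde y-b(x,s))^2\le(\tilde m-s)(\tilde y-b(x,s)),
$$
first for rational $s$ and then, by continuity, for all $s>-\lambda_*$. This implies \eqref{graph} for $t>-T$.

Let now $T<\infty$ and $t<-T$. For large $n$, we have $m_n(t)=-1/\sigma\le-\lambda_*$. Since $U_{k-\sigma\lambda_*}\ge\max J_1$, we also have
$$
\av{y_n(t)-b_n(\cdot,-\lambda_*)}_{r_0/R}\le0.
$$
By \eqref{r0} with $L=R\sqrt{1+T_n}$, the scale $r_0/R$ tends to zero. In view of \eqref{b1}, we conclude that $\tilde y\le b(x,-\lambda_*)$ and $\tilde m\le-\lambda_*$. So \eqref{graph} holds for $t<-T$ as well.

{\it Step 4. The contradiction.} Proposition \ref{Prop.smp} now gives $\tilde y\le0$ and leaves two possibilities.

Suppose that $\tilde m\equiv0$. Then $T=\infty$, and \eqref{minty} with $s=0$ shows that $y_n\to0$ strongly in $L^2((-1,0)\times B_0^L)$ for every $L$. Since $\varphi_1/\varphi_2\to0$ at infinity, estimate \eqref{b1} with $L=2$ then gives $\int_{-1}^0\int\varphi_1y_n^2\to0$. This contradicts \eqref{norm}.

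Therefore $\tilde y\le-\delta$ in some $Q_\delta$. If $j_n\to\infty$, then \eqref{max} and lower semicontinuity give
$$
\theta^{-2}\int_{-\theta^2}^0\!\int\varphi_\theta\tilde y^2\le\theta,\qquad\theta=\tfrac12,\tfrac14,\dots,
$$
whereas the left-hand side is at least $c\delta^2$ for $\theta\le\delta$. So $j_n$ is constant, and hence so is $\rho:=r(t_0)/R\in(0,1)$. By \eqref{touch}, $\int\phi_\rho y_n(0)=0$, and by \eqref{b1} this passes to the limit: $\int\phi_\rho\tilde y(0)=0$. But $\tilde y$ is continuous in time with values in $H^{-1}_{loc}$, so $\tilde y(0)\le0$ in $\R^d$ and $\tilde y(0)\le-\delta$ in $B^\delta_0$. This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.main}]
It suffices to prove \eqref{main} for the periodic solutions $u=u^\ell$ from the proof of Theorem \ref{Th.ex}, uniformly in $\ell$. By \eqref{data}, Proposition \ref{Prop.key} applies. It gives $\av{u(t)}_{r(t)}\in J$ for all $t\ge0$, where $J$ depends only on $J_0$. We take $\eb\le\min\{\eb_J,1/r_*\}$. Then Lemma \ref{Lem.cond} yields
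$$
N_u(t)\le C_{J,E}\,(r_0/\eb)^{d+2},\qquad t\ge0,
$$
which is the first estimate.

Next, choose $T_1\ge0$ with $E\exp(-c_JT_1/r(0)^2)\le1$, and put $r_1:=Kr(T_1)$. By \eqref{dis},
$$
\av{u(T_1)}_{r_1}\in J,\qquad\av{\E(u(T_1))}_{r_1}\le2C_J.
$$
We repeat the argument from time $T_1$, with $(J,2C_J,r_1)$ in place of $(J_1,E,r_0)$. The new parameter $\eb'$ and the new constant in Lemma \ref{Lem.cond} depend only on $J_0$. For $t\ge T_0:=T_1+r_1^2/\eb'^3$ the new scale equals $1/\eb'$, and the second estimate follows.
\end{proof}

\begin{remark}\label{Rem.mean}
Testing \eqref{CH} with a smoothed characteristic function of a cube of side $R$, we see that the mean of any solution over this cube changes by $O(1/R)$ on bounded time intervals. Thus $\M(u(t))=\M(u_0)$, and $C_*$ has to depend on $J_0$. In the singular case, the bound for $f(u)$ contained in $N_u(0)$ keeps the means of $u$ over $(0,1)\times(x+[0,1]^d)$ away from $\pm1$. By the same observation, \eqref{u0} is then necessary for a solution to exist.
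\end{remark}

\section{Further regularity and pointwise bounds}\label{s6}
In this section $d\le3$ and $I=\R$. We first combine Theorem \ref{Th.main} with the smoothing argument of \cite{EKZ,PZ}.

\begin{corollary}\label{Cor.inf}
Under the assumptions of Theorem \ref{Th.main}, let also $f_0'\le C(1+F_0)$. Then, for every $\tau>0$, the solution constructed there is bounded in $W^{2,2}_b\subset L^\infty$ for $t\ge\tau$, by a constant depending on $C_0$ and $\tau$. For $t\ge T_0+1$, the bound depends only on $C_*$.
\end{corollary}
\begin{proof}
Again, it is enough to consider periodic solutions. For $t>0$, we have $\Dt\mu=-\Dx\Dt u+f'(u)\Dt u$. We multiply this by $\operatorname{div}(\varphi\Nx\mu)=\varphi\Dt u+\Nx\varphi\cdot\Nx\mu$, where $\varphi$ is a shift of $\varphi_{r_*}$. Using $f_0'\ge0$ and Young's inequality, we get
$$
\frac d{dt}[|\Nx\mu|^2]_{r_*}+[|\Nx\Dx\mu|^2]_{r_*}\le C\big[|D^2_x\mu|^2+(1+f_0'(u))|\Nx\mu|^2\big]_{r_*}.
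$$
Here $\|f_0'(u)\|_{L^1_b}\le C(1+\|u\|_{\Phi_b})$. Since $d\le3$, interior elliptic regularity and interpolation give, for every $\delta>0$,
$$
\|\Nx\mu\|^2_{L^\infty(B^1_x)}+\|D^2_x\mu\|^2_{L^2(B^1_x)}\le\delta\|\Nx\Dx\mu\|^2_{L^2(B^2_x)}+C_\delta\|\Nx\mu\|^2_{L^2(B^2_x)}.
$$
Integrating this against $\varphi$, we obtain $\frac d{dt}[|\Nx\mu|^2]_{r_*}\le C'[|\Nx\mu|^2]_{r_*}$, where $C'$ depends only on the bound for $\|u\|_{\Phi_b}$. Hence, for $\tau\le1$ and $t\ge\tau$,
$$
[|\Nx\mu(t)|^2]_{r_*}\le e^{C'}\tau^{-1}\int_{t-\tau}^t[|\Nx\mu|^2]_{r_*}\le Ce^{C'}\tau^{-1}N_u(t-\tau).
$$
Assertion 2 of Lemma \ref{Lem.mu} now bounds $\mu(t)$ in $L^2_b$, and \eqref{ell} bounds $u(t)$ in $W^{2,2}_b$.
\end{proof}

For $d=3$, $g\in L^6_b$ and polynomial $f$, the solution is unique by \cite[Theorem 4.1]{PZ}, so these bounds apply to every solution. For polynomials, scaling also gives the right dependence on the data.

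\begin{theorem}\label{Th.pol}
Let $d\le3$, $g=0$, and let $f$ be a polynomial of odd degree $p$ with positive leading coefficient. Then, for every $u_0\in L^\infty(\R^d)$, the bounded mild solution of \eqref{CH} exists globally and satisfies \eqref{sharp}, with $C$ depending only on $f$ and $d$.
\end{theorem}
\begin{proof}
Let $M\ge1$ and $a^2=M^{p-1}$. The substitution $u(t,x)=M\hat u(a^4t,ax)$ replaces $f$ by $f_M(s):=M^{-p}f(Ms)$. The polynomials $f_M$ have the same leading coefficient, and their other coefficients are bounded. So, with $f_0'=\max\{f_M',\kappa\}$ and a fixed small $\kappa$, they satisfy \eqref{f}, \eqref{D} and the assumption of Corollary \ref{Cor.inf} uniformly in $M$. All constants above are therefore independent of $M$.

Take $M=1+\|u_0\|_{L^\infty}$, so that $\|\hat u_0\|_{L^\infty}\le1$. We have $\|D^j_xe^{-t\Dx^2}\|_{L^\infty\to L^\infty}\le C_jt^{-j/4}$. The contraction principle, applied to
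$$
\hat u(t)=e^{-t\Dx^2}\hat u_0+\int_0^t\Dx e^{-(t-s)\Dx^2}f_M(\hat u(s))\,ds,
$$
shows that bounded mild solutions are unique, and that $\hat u$ exists on some interval $[0,\tau]$ with $|\hat u|\le C$ and $\|\hat u(\tau)\|_{W^{1,\infty}}\le C$. Here $\tau$ and $C$ depend only on $f$ and $d$.

We apply Theorem \ref{Th.main} to the data $\hat u(\tau)$. By uniqueness on the torus, the periodic approximations coincide with the mild solutions, so they are uniformly bounded on a further interval $[\tau,\tau+\tau']$ of fixed length. For $t\ge\tau+\tau'$ they are uniformly bounded by Corollary \ref{Cor.inf}. Their limit extends $\hat u$ to a global mild solution with $|\hat u|\le C$. This is the first estimate in \eqref{sharp}.

For the second one, take $M=1+\M(u_0)$. As in Remark \ref{Rem.mean}, $\M(\hat u(1))=\M(\hat u_0)<1$. Hence $\hat u(1)\in W^{1,\infty}$ satisfies \eqref{u0} with $J_0=[-1,1]$ and some $R_0$, and Corollary \ref{Cor.inf} gives $\limsup_{t\to\infty}\|\hat u(t)\|_{L^\infty}\le C$.
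\end{proof}

\begin{remark}
Constants are equilibria, so the linear dependence in \eqref{sharp} cannot be improved. By scaling, the same bounds, with the same $C$, hold for $\Dt u=\Dx(-\delta^2\Dx u+f(u))$ for every $\delta>0$. In particular, they hold on any torus and, by reflection, in any box with Neumann boundary conditions. Thus a bound of the type proved in \cite{CM} is valid for the quartic double-well potential without truncation.
\end{remark}

\begin{remark}
Proposition \ref{Prop.key} is proved by compactness, so the constants in \eqref{main} are not explicit. We do not know whether solutions stay bounded without assumption \eqref{D}. For singular potentials we have required $g\in L^\infty$, whereas \cite{PZ} allows $g\in L^6_b$ for strong singularities. Finally, we make no claim of uniqueness for the logarithmic potential.
\end{remark}

\end{document}
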